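\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\X{\mathcal{X}}
\def\Y{\mathcal{Y}}
\def\V{\mathcal{V}}
\def\D{\mathcal{D}}
\def\Pic{\mathrm{Pic}}
\def\ord{\mathrm{ord}}

\begin{document}

\title[Complete integrability of $Q$-type pentagram maps]{Complete integrability of $Q$-type pentagram maps on twisted and closed polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The $Q$-maps are generalized pentagram maps that arise from periodic reductions of $Q$-nets. Wang found a Lax form and an invariant Poisson bracket for one of them, in dimension three. We prove that for every $Q$-pin generating $\Z^2$, and in every dimension from three up to an explicit bound, the $Q$-map on twisted polygons is Liouville integrable and linearizes on Jacobians. The bound is sharp when the vectors of the pin are pairwise non-parallel. We also extend the refactorization description to these maps. Finally, we prove algebraic integrability on closed polygons with sufficiently many vertices, using spectral curves with a multiple point. This covers the whole phase space in dimension three and an irreducible component of it in higher dimensions.
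\end{abstract}

\section{Introduction}

The pentagram map of Schwartz \cite{S} sends a plane polygon to the polygon cut out by its shortest diagonals. It is completely integrable both on twisted polygons \cite{OST1} and on closed ones \cite{OST2,Sol}. Its relatives in higher dimensions include the maps on corrugated polygons \cite{GSTV}, the short-diagonal maps \cite{KS} and the maps coming from $Y$-meshes \cite{GP}. Izosimov \cite{I} showed that many pentagram-type maps are refactorizations of difference operators.

\subsection{$Q$-nets and $Q$-maps}
A $Q$-net \cite{DS} is a map from $\Z^3$ to a projective space with planar elementary quadrilaterals. Wang \cite{W} obtained a family of pentagram-type maps from reductions of $Q$-nets.

A \emph{$Q$-pin} is a set $Q=\{a,b,c\}$ of three distinct vectors in $\Z^2$, not all parallel, whose second coordinates $a_2,b_2,c_2$ are positive. A \emph{reduced $Q$-net} is a grid of points $v_r\in\P^d$, $r\in\Z^2$, with the following property. For all $r$ and all distinct $p,q\in Q$, the points $v_r,v_{r+p},v_{r+q},v_{r+p+q}$ are coplanar and no three of them are collinear. If the elementary cubes span three-dimensional subspaces, then
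\begin{align}\label{eq_rule}
\begin{split}
v_{r+a+b+c}=\langle v_{r+a},v_{r+a+b},v_{r+a+c}\rangle&\cap\langle v_{r+b},v_{r+a+b},v_{r+b+c}\rangle\\
&\cap\langle v_{r+c},v_{r+a+c},v_{r+b+c}\rangle .
\end{split}
\end{align}
The rows of the grid are polygons, and a window of sufficiently many consecutive rows determines the next row. The \emph{$Q$-map} $T_Q$ moves this window up by one. The net is \emph{twisted} with period $n$ if $v_{r+(n,0)}=Mv_r$ for a projective transformation $M$. It is \emph{closed} if $M$ is the identity.

We assume throughout that $a,b,c$ generate $\Z^2$. Otherwise the grid splits into cosets that do not interact, and each coset carries a net for a generating pin. We work over $\C$. The brackets and integrals below are defined over $\mathbb{Q}$, so they restrict to real nets.

The main result of \cite{W} concerns the pin $Q_0=\{(-1,1),(0,1),(1,1)\}$ and twisted polygons in $\P^3$. It presents $T_{Q_0}$ as a refactorization, with a Lax form and an invariant Poisson bracket. Complete integrability is not proved there, and the result does not cover other pins or closed polygons.

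\subsection{Main results}
Put
\begin{align*}
s&=a_2+b_2+c_2,\qquad D=|\det(b,c)|+|\det(c,a)|+|\det(a,b)|,\\
\rho_1&=\gcd(\det(b,c),\,nb_2,\,nc_2).
\end{align*}
Define $\rho_2,\rho_3$ by permuting $a,b,c$ cyclically, and let
\[
\rho=\rho_1+\rho_2+\rho_3,\qquad g=ns-\rho+1 .
\]
Let $\mathcal{P}_{d,n}$ be the space of generic twisted nets spanning $\P^d$, modulo projective transformations (Definition \ref{def_state}).

\begin{theorem}\label{thm_tw}
Let $n\geq1$ and $3\leq d\leq D-1$. Then $\mathcal{P}_{d,n}$ has pure dimension $2ns$, and $T_Q$ is a birational map of it.

(i) $T_Q$ preserves a Poisson bracket of rank $2g$ and has $2ns-g$ independent rational first integrals in involution.

(ii) A generic common level set of these integrals is birational to a finite disjoint union of copies of the Jacobian of a curve of genus $g$. The map $T_Q$ sends these copies to one another by translations.
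\end{theorem}

The range of dimensions cannot be enlarged.

\begin{proposition}\label{pro_dim}
If no two of $a,b,c$ are parallel, then every reduced $Q$-net, twisted or not, lies in a projective subspace of dimension at most $D-1$.
\end{proposition}

Closed nets have singular spectral curves, so Theorem \ref{thm_tw} does not apply to them. For them we prove the following.

\begin{theorem}\label{thm_cl}
Let $3\leq d\leq D-1$ and $2ns>(d+3)D^2$. The space of closed nets spanning $\P^d$, modulo projective transformations, has a $T_Q$-invariant irreducible component $\mathcal{C}_{d,n}$ of dimension $2ns+1-(d+1)^2$. On it $T_Q$ has rational first integrals whose generic level set is birational to a finite disjoint union of copies of a Jacobian of dimension
\[
g-\tfrac12d(d+1).
\]
The map $T_Q$ sends these copies to one another by translations. For $d=3$, the component $\mathcal{C}_{3,n}$ is the whole space of closed initial data in general position.
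\end{theorem}

For $Q_0$ the conclusion holds for all $n\geq7$ (Example \ref{ex_0}). Finally, the refactorization of \cite{W} extends to other pins.

\begin{theorem}\label{thm_ref}
The map $T_Q$ has a Lax operator $\mathcal{L}$ which is a product of $D$ ratios of periodic first-order difference operators. Its spectral curve is the curve of Theorem \ref{thm_tw}, and $T_Q$ acts on it by conjugation. If no two of $a,b,c$ are parallel, then $T_Q$ is a composition of refactorizations $RU\mapsto UR$ and their inverses, where $U$ is one such ratio.
\end{theorem}

\subsection{Relation to earlier work}
The bipartite graph of a $Q$-net and its cluster dynamics are due to Affolter, Glick, Pylyavskyy and Ramassamy \cite{AGPR}. Affolter, George and Ramassamy \cite{AGR} related twisted point configurations on a cylinder to the dimer systems of Goncharov and Kenyon \cite{GK}. We use both ideas, and our Poisson bracket comes from \cite{GK}. The Baker--Akhiezer construction of $Q$-nets is classical \cite{AKV}. For smooth spectral curves, the spectral transform of a dimer model is known to be birational \cite{KO,F,GGK}. The use of a multiple point for closed polygons goes back to Soloviev \cite{Sol}, and Proposition \ref{pro_dim} is analogous to the dimension bound for $Y$-meshes in \cite{GP}. The recent papers \cite{IP,W2} study related questions on incidence theorems for $Q$-nets and on maps of polyhedra.

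Our contribution has two parts. We identify the phase space of each $Q$-map, in each dimension, with a finite cover of a quotient of a dimer system. We also construct the spectral transform on the locus where the Kasteleyn matrix has corank $d+1$, which is what closed polygons require.

Section \ref{sec_back} recalls the results on dimers that we use. Section \ref{sec_net} describes the phase spaces, and Section \ref{sec_spec} parametrizes them by spectral data. The three theorems are proved in Section \ref{sec_int}. Open questions are collected in Section \ref{sec_dis}.

\section{A brief review on dimer integrable systems}\label{sec_back}

Let $\Gamma$ be a bipartite graph on a torus with equally many black and white vertices. Nonzero edge weights modulo gauge transformations form the algebraic torus $\X=H^1(\Gamma,\C^*)$. A cycle $\gamma$ in $\Gamma$ gives a function $W_\gamma$ on $\X$, the alternating product of the weights along $\gamma$. Reversing the cyclic order of the edges at each white vertex defines the conjugate surface. Its intersection form $\varepsilon$ gives the Poisson bracket
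\begin{align}\label{eq_br}
\{W_\gamma,W_{\gamma'}\}=\varepsilon(\gamma,\gamma')W_\gamma W_{\gamma'} .
\end{align}
This bracket is invariant under translations of $\X$, so we may absorb the Kasteleyn signs into the weights. The weights form the Kasteleyn matrix $K(z,w)$, with rows indexed by black vertices and columns by white vertices. The polynomial $P_K=\det K(z,w)$ is defined up to a constant and a monomial factor.

A zig-zag path turns alternately maximally left and maximally right. The graph $\Gamma$ is \emph{minimal} if, in the universal cover, the zig-zag paths are not closed, no one of them uses an edge twice, and no two pass through two common edges in the same order.

\begin{theorem}[{\cite[Lemma 1.1, Theorems 3.7 and 4.7]{GK}}]\label{thm_GK}
Let $\Gamma$ be minimal.

(i) The kernel of $\varepsilon$ is spanned by the zig-zag paths. The only relation among them is that their sum is zero.

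(ii) The ratios of the coefficients of $P_K$ Poisson commute.

(iii) Spider moves, and shrinking or expanding two-valent vertices, induce birational Poisson maps.
\end{theorem}

We regard white vertices as unknowns and black vertices as linear equations. A spider move then inverts a $2\times2$ system, and shrinking a two-valent vertex eliminates one unknown.

\begin{proposition}[{\cite[Section 5]{GK}, \cite[Sections 3--4]{AGPR}}]\label{pro_flip}
Let $\Gamma$ be the incidence graph of the vertices (white) and faces (black) of a quadrangulation. Replace three faces around a trivalent vertex by the other three faces of a cube. The resulting change of $\Gamma$ is a composition of four spider moves and of moves at two-valent vertices. These moves preserve the space of linear relations imposed on the six vertices of the surrounding hexagon.
\end{proposition}

\section{Reduced $Q$-nets and their phase spaces}\label{sec_net}

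\subsection{The dimension of a reduced $Q$-net}
Let $\pi:\Z^3\to\Z^2$ send the basis $e_1,e_2,e_3$ to $a,b,c$, and write $v_x$ for $v_{\pi(x)}$. The kernel of $\pi$ is generated by the primitive vector
\[
k=(\det(b,c),\,\det(c,a),\,\det(a,b)).
\]
Thus a reduced $Q$-net is a $Q$-net on $\Z^3$ with period $k$, and $D=|k_1|+|k_2|+|k_3|$. We call a lattice path \emph{monotone} if each coordinate changes monotonically along it.

\begin{proof}[Proof of Proposition \ref{pro_dim}]
Any two monotone paths from $x$ to $x+k$ are related by exchanges of consecutive steps. An exchange replaces one vertex of a quadrilateral by the opposite one, so it does not change the span of the points on the path. Call this span $E_x$. The path has $D+1$ vertices and $v_{x+k}=v_x$, so $\dim E_x\leq D-1$.

By assumption $k_i\neq0$, so we can choose a path with first step $\mathrm{sgn}(k_i)e_i$. Moving this step to the end gives a monotone path starting at $x+\mathrm{sgn}(k_i)e_i$ and carrying the same points of $\P^d$. Hence $E_x$ does not depend on $x$.
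\end{proof}

\subsection{The stepped surface and its characteristic polynomial}
Put $h=(a_2,b_2,c_2)$. The \emph{height} $h(x)=h\cdot x$ is the number of the row containing $v_x$. Choose $\ell,t\in\Z^3$ with $\pi(\ell)=(n,0)$ and $\pi(t)=(0,1)$, and let $\Lambda=\Z k+\Z\ell$. Below, $(i,j,m)$ denotes an ordering of $(1,2,3)$. We have
\[
k\times\ell=nh,\qquad \rho_i=\gcd(k_i,\ell_i).
\]
The second identity holds because both sides equal the index of $\Lambda+\Z e_j+\Z e_m$ in $\Z^3$.

Consider $S=\{x\in\Z^3: 0\leq h(x)<s\}$. The face $\{x,x+e_i,x+e_j,x+e_i+e_j\}$, said to be of type $(i,j)$, lies in $S$ exactly when $0\leq h(x)<h_m$. These faces bound the union of the unit cubes whose lowest vertex has negative height. They therefore project along $(1,1,1)$ to a lozenge tiling of the plane. The torus $S/\Lambda$ has $ns$ vertices and $ns$ faces, of which $nh_m$ have type $(i,j)$. One passes from $S$ to $S+t$ by flipping the $n$ cubes, modulo $\Lambda$, whose lowest vertex has height $0$.

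Let $\Gamma$ be the incidence graph of the vertices and faces of $S/\Lambda$. It has $4ns$ edges, so $\dim\X=2ns+1$. A point $K\in\X$ is a gauge class of $\Lambda$-periodic linear systems
\begin{align}\label{eq_lin}
\sum_{x\in f}K_{f,x}\psi_x=0,\qquad f\text{ a face of }S,
\end{align}
with nonzero coefficients. For $\lambda=\alpha\ell+\beta k\in\Lambda$ put $\chi^\lambda=z^\alpha w^\beta$. The matrix $K(z,w)$ is the restriction of \eqref{eq_lin} to functions with $\psi_{x+\lambda}=\chi^\lambda\psi_x$. Define
\[
u_i=k_i\ell-\ell_ik=n\,h\times e_i,\qquad \Delta=\sum_{i=1}^3\left[-\tfrac12,\tfrac12\right]u_i .
\]

\begin{lemma}\label{lem_N}
(i) For every $K\in\X$ the Newton polygon of $P_K$ is a translate of the hexagon $\Delta$. It has $2\rho$ boundary lattice points and $g$ interior ones, and its width in the exponent of $z$ is $D$.

(ii) The graph $\Gamma$ is minimal. It has $\rho_i$ zig-zag paths in each of the homology classes $\pm u_i/\rho_i$, and no others.
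\end{lemma}

\begin{proof}
(i) The terms of the determinant correspond to $\Lambda$-equivariant bijections $\sigma$ from faces to vertices with $\sigma(f)\in f$. Up to a fixed vector, the exponent of such a term is $y=\sum_f(\sigma(f)-c_f)$. Here $c_f$ is the centre of $f$, and the sum is over faces modulo $\Lambda$. Vertices and centres both have mean height $(s-1)/2$, so $h(y)=0$. Exactly $n(s-h_i)$ faces have a side parallel to $e_i$, so $|y_i|\leq n(s-h_i)/2$. These conditions define $\Delta$.

A vertex of $\Delta$ is a point where some $y_i$ is minimal and some $y_m$ is maximal. Suppose that $\sigma$ gives this vertex. The face of type $(i,m)$ with lowest vertex $x$ must go to $x+e_m$, and these faces fill the heights in $[h_m,h_m+h_j)$. The faces of type $(j,m)$ must go to heights at least $h_m$. Hence the $nh_m$ vertices of height below $h_m$ are matched with the $nh_m$ faces of type $(i,j)$. The remaining vertices are matched with the faces of type $(j,m)$. Comparing sums of heights, we see that the former faces go to their lowest vertices and the latter to their highest. This rule does define a bijection, so each vertex of $\Delta$ comes from exactly one term.

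The vector $u_i$ has lattice length $\rho_i$ and $z$-exponent $k_i$. The area of $\Delta$ is $\sum_{i<j}|k_i\ell_j-k_j\ell_i|=ns$. Pick's formula gives $g$ interior points.

(ii) Each plane $x_i=q+\frac12$, $q\in\Z$, cuts the surface along a strip of faces. The strip carries two oppositely oriented zig-zag paths, one along each border, with no common edge. Strips with the same $i$ have no common face. Strips with different $i$ have exactly one, and in it a zig-zag path of the first strip shares one edge with a zig-zag path of the second. This proves minimality. Modulo $\Lambda$ there are $\rho_i$ strips for each $i$, and their period is $u_i/\rho_i$.
\end{proof}

\subsection{Phase spaces}
A \emph{state} is a map $v:S\to\P^d$ satisfying three conditions:
\begin{itemize}
\item $v_{x+k}=v_x$ and $v_{x+\ell}=Mv_x$ for some projective transformation $M$;
\item the vertices of each face are coplanar, with no three collinear;
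\item the points $v_x$ span $\P^d$.
\end{itemize}
The map $T_Q$ applies \eqref{eq_rule} in the cubes between $S$ and $S+t$, and then translates by $-t$.

Lift $M$ to a matrix $\tilde M$, and lift $v$ to vectors with $V_{x+k}=V_x$ and $V_{x+\ell}=\tilde MV_x$. Each face gives a linear relation among its four vectors. This relation is unique up to scale and has nonzero coefficients, so we obtain a point $K\in\X$. Rescaling $\tilde M$ changes $K$ by the subgroup $\C^*\subset\X$ that rescales $z$ in $K(z,w)$. A state therefore determines a point of the torus $\Y=\X/\C^*$, of dimension $2ns$.

\begin{define}\label{def_state}
A state is \emph{generic} if $P_K(z,1)$ has $D$ distinct nonzero roots. The space of generic states modulo projective transformations is denoted by $\mathcal{P}_{d,n}$.
\end{define}

\begin{proposition}\label{pro_cov}
Consider the unramified cover, of degree $\binom{D}{d+1}$, of an open subset of $\Y$ that is obtained by choosing $d+1$ of the $D$ distinct roots of $P_K(z,1)$. Then $\mathcal{P}_{d,n}$ is an open subset of this cover.
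\end{proposition}

\begin{proof}
The coordinates of $V$ span a $(d+1)$-dimensional space of $k$-periodic solutions of \eqref{eq_lin}. This space is invariant under the shift by $\ell$, and each eigenvalue $z_0$ of the shift is a root of $P_K(z,1)$.

Two independent eigenvectors for $z_0$ would make $z_0$ a multiple root. So would a Jordan block, since it gives vectors $\psi\neq0$ and $\varphi$ with
\[
K(z,1)\bigl(\psi+(z-z_0)\varphi\bigr)=O\bigl((z-z_0)^2\bigr).
\]
Thus there are $d+1$ distinct eigenvalues. In a suitable basis, the coordinates of $V$ span the corresponding kernels of $K(z,1)$, each of which is one-dimensional. Conversely, these kernels define a state whenever the open non-degeneracy conditions hold.
\end{proof}

For a closed state we take $\tilde M$ to be the identity. Then $K\in\X$ is well defined and lies in $\X_{d+1}$, where
\[
\X_\mu=\{K\in\X:\ \dim\ker K(1,1)\geq\mu\}.
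\]
If $\dim\ker K(1,1)=d+1$, then $K$ determines the state up to projective transformations. This identifies an open subset of the space of closed states with an open subset of $\X_{d+1}$.

\section{Spectral data}\label{sec_spec}

We treat twisted and closed nets together. Either $\mu=0$, or $4\leq\mu\leq D$ and the condition \eqref{eq_R} below holds.

\subsection{Spectral curves}
Translate $\Delta$ to a lattice polygon in which the exponent of $z$ runs from $0$ to $D$. By \emph{row $j$} of $\Delta$ we mean the points where this exponent equals $j$. The condition is
\begin{align}\label{eq_R}
\text{each of the rows $1,\dots,D-1$ has at least $\mu+2$ interior lattice points.}
\end{align}
It holds if $2ns>(\mu+2)D^2$. Indeed, the length of a row is a concave function on $[0,D]$, symmetric about $D/2$, with integral $ns$. It is therefore at least $ns/D$ at $D/2$, and at least $2ns/D^2$ on $[1,D-1]$.

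Let $\V_\mu$ be the projective space of Laurent polynomials supported in $\Delta$ with multiplicity at least $\mu$ at $(1,1)$. We call $P\in\V_\mu$ \emph{admissible} if:
\begin{itemize}
\item its Newton polygon is $\Delta$, and the polynomials on the six sides have simple roots;
\item the curve $P=0$ in $(\C^*)^2$ is irreducible;
\item this curve is smooth, apart from an ordinary $\mu$-fold point at $(1,1)$ when $\mu>0$.
\end{itemize}
Take the toric surface of $\Delta$, blown up at $(1,1)$ if $\mu>0$. The strict transform $\Sigma$ of the closure of an admissible curve is smooth and transversal to the boundary. Its genus is
\[
g_\mu=g-\tfrac12\mu(\mu-1).
\]
The two sides parallel to $u_i$ each give $\rho_i$ boundary points of $\Sigma$. The order of $\chi^\lambda$ is $-\lambda_i/\rho_i$ at the points of one side and $\lambda_i/\rho_i$ at the points of the other. A \emph{labelling} enumerates the former as $\alpha_{i,q}$ and the latter as $\beta_{i,q}$, with $q\in\Z/\rho_i\Z$.

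\begin{lemma}\label{lem_V}
The admissible polynomials form a dense open subset of $\V_\mu$, and
\[
\dim\V_\mu=g+2\rho-1-\tfrac12\mu(\mu+1).
\]
The variety of labelled admissible polynomials is irreducible.
\end{lemma}

\begin{proof}
For $\mu=0$ the first two claims are standard \cite{Kh}. Let $\mu>0$ and write
\[
P=\sum_{j=0}^Dz^jp_j(w)=\sum_{\nu\geq0}f_\nu(z)(w-1)^\nu .
\]
The coefficients of $z^0$ and $z^D$ in $f_\nu$ depend only on the boundary coefficients of $P$. When these are fixed, \eqref{eq_R} allows us to prescribe all other coefficients of $f_0,\dots,f_\mu$ freely.

The multiplicity condition says that $f_\nu=(z-1)^{\mu-\nu}q_\nu$ for $\nu\leq\mu$, with $\deg q_\nu\leq D-\mu+\nu$. Up to sign, the two extreme coefficients of $f_\nu$ are those of $q_\nu$. They are independent unless $\mu=D$ and $\nu=0$. So the boundary coefficients are arbitrary, except for the single condition
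\begin{align}\label{eq_hyp}
p_D(1)=(-1)^Dp_0(1)\qquad\text{if }\mu=D .
\end{align}
Over each choice of them, the interior coefficients range over an affine space of constant dimension. Counting shows that the $\mu(\mu+1)/2$ conditions are independent. The condition \eqref{eq_hyp} can be achieved by rescaling $z$ in generic boundary data. Hence a generic $P\in\V_\mu$ has nonzero vertex coefficients and simple roots on the sides.

By \eqref{eq_R}, the system $\V_\mu$ contains the products of $(w-1)^\mu$ with three monomials $zw^q$, $zw^{q+1}$, $z^2w^{q'}$. Also, $q_0$ is arbitrary as $P$ varies. Thus $(1,1)$ is the only base point in $(\C^*)^2$, and the rational map given by $\V_\mu$ has a two-dimensional image. By Bertini's theorems a generic member is irreducible and smooth away from $(1,1)$.

Its tangent cone at $(1,1)$ is $\sum_{\nu\leq\mu}q_\nu(1)(z-1)^{\mu-\nu}(w-1)^\nu$. Generically $q_0(1)\neq0$. Adding a multiple of $zw^q(w-1)^\mu$ to $P$ changes only the last coefficient of the cone, so a generic cone has $\mu$ distinct factors. Admissibility is an open condition, and the first claim follows.

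For the last claim, let $\mu$ be arbitrary. The $2\rho$ labelled roots determine the boundary coefficients up to a common factor. They satisfy one relation, which fixes their product. The condition \eqref{eq_hyp} can be written without the roots on one of the two chains of sides joining row $0$ to row $D$. It is solved rationally for a root on the other chain, and the product relation is then solved for a root on the first. So the labelled boundary data form an irreducible variety, and the interior coefficients form an affine bundle over it.
\end{proof}

\subsection{From spectral data to nets}
Let $\mathcal{S}_\mu$ be the variety of triples consisting of an admissible $P$, a labelling, and $L\in\Pic^{g_\mu}(\Sigma)$. By Lemma \ref{lem_V} it is irreducible, and
\begin{align}\label{eq_dimS}
\dim\mathcal{S}_\mu=\dim\V_\mu+g_\mu=2ns+1-\mu^2 .
\end{align}
Define divisors $A_x$ of degree zero, for $x\in\Z^3$, by
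\[
A_0=0,\qquad A_{x+e_i}=A_x+\alpha_{i,x_i}-\beta_{i,x_i}.
\]
Then $A_{x+\lambda}=A_x-\mathrm{div}\,\chi^\lambda$ for $\lambda\in\Lambda$.

For a fixed divisor $F$ and generic $L$, the Riemann--Roch theorem gives
\begin{align}\label{eq_RR}
h^0(L(F))=\max(0,\deg F+1).
\end{align}
Each statement below uses \eqref{eq_RR} for finitely many $F$. For very general $L$ the statements hold simultaneously on all of $\Z^3$.

Let $\psi_x$ span $H^0(L(A_x))$, and view it as a meromorphic section of $L$. We normalize these sections so that $\psi_{x+\lambda}=\chi^\lambda\psi_x$. At a boundary point $p$, the order of $\psi_x$ is exactly minus the coefficient of $p$ in $A_x$, because $h^0(L(A_x-p))=0$.

\begin{lemma}\label{lem_BA}
(i) The four sections at the vertices of a face satisfy a linear relation. It is unique up to scale, and all its coefficients are nonzero.

(ii) Let $x^1,\dots,x^N$ be a monotone path, and let $p_1,\dots,p_N\in\Sigma$ be distinct points off the boundary. Then $\det\bigl(\psi_{x^q}(p_j)\bigr)\neq0$ for generic $L$.
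\end{lemma}

\begin{proof}
(i) Write $\alpha_i=\alpha_{i,x_i}$ and $\beta_i=\beta_{i,x_i}$. The sections $\psi_x$, $\psi_{x+e_i}$, $\psi_{x+e_j}$, $\psi_{x+e_i+e_j}$ lie in the three-dimensional space $H^0(L(A_x+\alpha_i+\alpha_j))$. So they satisfy a relation, with coefficients $c_{00},c_{10},c_{01},c_{11}$.

Comparing orders at $\alpha_i$ shows that $c_{10}=0$ if and only if $c_{11}=0$. The point $\alpha_j$ gives the same for $c_{01}$ and $c_{11}$, and $\beta_i$ gives the same for $c_{00}$ and $c_{01}$. Hence a relation with one zero coefficient is trivial, which proves both claims.

(ii) Let $F$ be the smallest divisor with $F\geq A_{x^q}$ for all $q$. Each step raises the coefficient of one boundary point by one, and by monotonicity that coefficient is never lowered along the path. Thus $\deg F=N-1$. Moreover, each $\psi_{x^q}$ with $q>1$ has a smaller order at some point than all its predecessors. These sections therefore form a basis of $H^0(L(F))$. A combination of them vanishing at every $p_j$ lies in $H^0(L(F-\sum p_j))=0$.
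\end{proof}

The relations in (i) define a rational map $\kappa:\mathcal{S}_\mu\dashrightarrow\X$. If $K$ is the image of a triple, then $P_K$ vanishes on $\Sigma$ and has the same Newton polygon as $P$. Hence $P_K=P$.

Now take distinct points $p_0,\dots,p_d\in\Sigma$ off the boundary, with $w(p_j)=1$ and $d\geq3$. Put
\begin{align}\label{eq_net}
v_x=\bigl(\psi_x(p_0):\dots:\psi_x(p_d)\bigr).
\end{align}
Then $v_{x+k}=v_x$, and the monodromy is $\mathrm{diag}(z(p_0),\dots,z(p_d))$.

The eight sections of the cube at $x$ lie in the four-dimensional space $H^0(L(A_x+\alpha_1+\alpha_2+\alpha_3))$. Lemma \ref{lem_BA}(ii), applied to a path from $x$ to $x+(1,1,1)$, shows that evaluation at $p_0,\dots,p_3$ is injective on this space. So the cube spans a $\P^3$, and no three vertices of a face are collinear. Any vertex and its three neighbours span the cube, so the three faces at a vertex are transversal and \eqref{eq_rule} holds.

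The same lemma shows that $v_0,v_{e_1},\dots,v_{de_1}$ span $\P^d$. By the face relations, these points lie in the span of $v(S)$. Thus \eqref{eq_net} is a state, and for very general $L$ it is a reduced $Q$-net.

For $\mu>0$ we take $d=\mu-1$, and we let $p_0,\dots,p_d$ be the points over $(1,1)$. The net is then closed, so $\kappa$ takes values in $\X_\mu$.

\subsection{The spectral transform}
The next proposition is the main step for closed nets. Its case $\mu=0$, where $\X_0=\X$, is known \cite{F,GGK} and is covered by the same proof.

\begin{proposition}\label{pro_bir}
The map $\kappa$ is birational from $\mathcal{S}_\mu$ onto an irreducible component of $\X_\mu$.
\end{proposition}

\begin{proof}
We show that $\kappa$ is generically injective, and that its image contains a neighbourhood in $\X_\mu$ of the image of a generic triple. Since $\mathcal{S}_\mu$ is irreducible, this proves the proposition.

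\emph{Injectivity.} The point $K$ determines $P$. At a smooth point of the curve $K(z,w)$ has corank one, so $K$ also determines the ratios of the $\psi_x$, $x\in S$, up to constants. On the boundary, $\psi_{x+e_i}/\psi_x$ has one pole $\alpha_{i,x_i}$ and one zero $\beta_{i,x_i}$. Every value of $x_i$ occurs on some edge of $S$, so we recover the labelling.

The sections $\psi_0,\psi_{e_1}$ form a basis of $H^0(L(\alpha_{1,0}))$. A generic line bundle of degree $g_\mu+1$ has no base points, because the bundles of degree $g_\mu$ with $h^0\geq2$ have codimension at least two. So the polar divisor of $\psi_{e_1}/\psi_0$ determines $L(\alpha_{1,0})$, and hence $L$. This also shows that the $\psi_x$ have no common zero off the boundary.

\emph{Openness.} Let $K^0$ be the image of a generic triple, and let $K\in\X_\mu$ be close to $K^0$. The multiplicity of a determinant is at least the corank of the matrix, so $P_K\in\V_\mu$. Then $P_K$ is admissible, its curve $\Sigma_K$ is close to $\Sigma$, and the labelling extends by continuity. Near each point $p\in\Sigma$ we construct a holomorphic kernel vector of $K(z,w)$ on $\Sigma_K$ that depends continuously on $K$. We use the following fact. If the determinant of a matrix is a local equation of a smooth curve, then the matrix has corank one along the curve, and a column of its adjugate spans the kernel.

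(a) Suppose that $p$ lies neither on the boundary nor over the multiple point. Then the fact applies to $K(z,w)$ itself.

(b) Suppose that $\mu>0$ and $p$ lies over $(1,1)$. Since $P_K$ has multiplicity $\mu$, the corank of $K(1,1)$ is exactly $\mu$. After a change of basis that is continuous in $K$, the last $\mu$ columns vanish at $(1,1)$. Divide them by a local equation $\xi$ of the exceptional curve. The new matrix is regular, and its determinant $P_K/\xi^\mu$ is a local equation of $\Sigma_K$. Write its kernel vector as $(\varphi',\varphi'')$, where $\varphi''$ has $\mu$ entries. The first columns are independent at $(1,1)$, so $\varphi''\neq0$. Hence $(\xi\varphi',\varphi'')$ is a non-vanishing kernel vector of $K(z,w)$.

(c) Suppose that $p$ lies on the boundary divisor of a side parallel to $u_i$. Let $\nu(x)$ be minus the coefficient of $p$ in $A_x$. This is a monotone function of $x_i$, and $\nu(x+\lambda)=\nu(x)+\ord_p\chi^\lambda$. Put $\nu(f)=\min_{x\in f}\nu(x)$, and let $\xi$ be a monomial of order one along the divisor. The matrix
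\[
\hat K_{f,x}=\xi^{\nu(x)-\nu(f)}K(z,w)_{f,x}
\]
is regular near $p$. A bijection $\sigma$ from Lemma \ref{lem_N} that belongs to an end of this side satisfies $\nu(\sigma(f))=\nu(f)$ for all $f$. Its term in $\det\hat K$ has order zero along the divisor and cannot cancel. So $\det\hat K$ is a local equation of $\Sigma_K$.

For $K^0$ the kernel vector of $\hat K$ is $(\xi^{-\nu(x)}\psi_x)_x$, and none of its entries vanishes at $p$. The same is therefore true for $K$ at the corresponding boundary point. Multiplying the entries by $\xi^{\nu(x)}$ gives a kernel vector of $K(z,w)$ with the orders prescribed by the $A_x$.

On overlaps these local vectors differ by non-vanishing holomorphic factors. They define a line bundle $L'$ on $\Sigma_K$ and sections $\psi'_x\in H^0(L'(A_x))$ satisfying \eqref{eq_lin}. For $K=K^0$ we recover $L$ and the $\psi_x$, since the latter have no common zero. The zero divisor of $\psi'_0$ moves continuously with $K$. Thus $L'$ has degree $g_\mu$ and is close to $L$, so it satisfies the finitely many conditions \eqref{eq_RR} used to define $\kappa$. By the uniqueness in Lemma \ref{lem_BA}(i), $K$ is the image of $P_K$, its labelling and $L'$.
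\end{proof}

\section{Poisson structure and integrability}\label{sec_int}

\subsection{Linearization}
The nets \eqref{eq_net} satisfy \eqref{eq_rule}, so $T_Q$ replaces $\psi_x$ by $\psi_{x+t}$. On spectral data this is the map
\begin{align}\label{eq_shift}
P\mapsto P,\qquad \alpha_{i,q}\mapsto\alpha_{i,q+t_i},\qquad \beta_{i,q}\mapsto\beta_{i,q+t_i},\qquad L\mapsto L(A_t),
\end{align}
with the points $p_j$ fixed. It is an automorphism of $\mathcal{S}_\mu$. If $\tau$ is a common multiple of $\rho_1,\rho_2,\rho_3$, then $T_Q^\tau$ fixes the labelling and translates $\Pic^{g_\mu}(\Sigma)$ by $A_{\tau t}$.

\begin{proof}[Proof of Theorem \ref{thm_tw}]
Take $\mu=0$. The function $w$ has degree $D$ on $\Sigma$. After a generic rescaling of $w$, the value $1$ is regular and is not attained on the boundary. So $P(z,1)$ has $D$ distinct nonzero roots for generic $P$.

By Proposition \ref{pro_bir}, a generic $K$ comes from spectral data, and \eqref{eq_net} is a state for every choice of $d+1$ roots. Thus $\mathcal{P}_{d,n}$ is dense in the cover of Proposition \ref{pro_cov}, and it has pure dimension $2ns$. By \eqref{eq_shift}, $T_Q$ is birational and covers a birational map of $\X$ that commutes with $\C^*$.

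As first integrals we take the rational functions of $P\in\V_0$ that are invariant under rescaling $z$. This action of $\C^*$ on $\V_0$ is generically free, since $\gcd(k_1,k_2,k_3)=1$. The map $\X\to\V_0$ is dominant, so the number of independent integrals is
\[
\dim\V_0-1=g+2\rho-2=2ns-g.
\]
A generic level set is birational to a union of copies of $\Pic^g(\Sigma)$, one for each labelling and each choice of $d+1$ roots. Together with \eqref{eq_shift}, this proves (ii).

By Lemma \ref{lem_N}(ii) and Theorem \ref{thm_GK}(i), the bracket \eqref{eq_br} has rank $2ns+1-(2\rho-1)=2g$ on $\X$. It descends to $\Y$. The characters of $\Y$ form a sublattice of corank one in $H_1(\Gamma,\Z)$. A zig-zag path of class $u_i/\rho_i$ with $k_i\neq0$ lies in the kernel of $\varepsilon$ but not in this sublattice. Hence the rank on $\Y$ is still $2g$. We pull the bracket back to $\mathcal{P}_{d,n}$ along the unramified cover. The integrals commute by Theorem \ref{thm_GK}(ii).

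It remains to show that the bracket is invariant. Consider a cube between $S$ and $S+t$. Its six middle sections $\psi_x$ satisfy the two relations obtained by eliminating the lowest vertex from the three lower faces. Apply the moves of Proposition \ref{pro_flip}. They give three relations on the upper faces, involving one new unknown, and eliminating it leaves the same two relations.

So the new unknown can be assigned a section for which all three upper relations hold. This section is nonzero, because any three sections of a face are independent. It lies in the three upper planes, so it is a multiple of the section at the highest vertex. By Lemma \ref{lem_BA}(i), the new relations agree with those of $\psi$ up to gauge.

Therefore $T_Q$ acts on $\X$ by $n$ flips followed by the identification of $S+t$ with $S$. It is Poisson by Theorem \ref{thm_GK}(iii), and (i) follows.
\end{proof}

\begin{remark}
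The bracket has a local geometric form. Let $e=xy$ be an edge of $S$, with the face $f$ on its left and $f'$ on its right, and put
\[
Y_e=\frac{K_{f,x}K_{f',y}}{K_{f,y}K_{f',x}} .
\]
This is a cross-ratio of $v_x$, $v_y$ and the two points where their line meets the opposite sides of $f$ and $f'$. For a suitable orientation, $\{Y_e,Y_{e'}\}=\varepsilon_{ee'}Y_eY_{e'}$. Here $\varepsilon_{ee'}$ is the number of faces in which $e'$ follows $e$, minus the number in which $e$ follows $e'$. The $Y_e$, whose product is $1$, and one function $W_\gamma$ with $\gamma$ of class $k$ are coordinates on $\Y$.
\end{remark}

\subsection{Closed polygons}
We first compare our phase spaces with those of \cite{W}.

\begin{lemma}\label{lem_3}
Let $d=3$. Let $\mathcal{O}$ be the set of states in which, for every $x\in S$, the faces of $S$ with highest vertex $x$ lie in transversal planes. If non-empty, $\mathcal{O}$ is irreducible, and the same holds for its subset of closed states. Its points are the initial data of \cite{W} in general position.
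\end{lemma}

\begin{proof}
Choose $M$, or take it to be the identity, and then choose the rows in order of height. A new point $v_x$ must lie in at most three transversal planes, each spanned by points of lower rows. It ranges over an open subset of a linear subspace whose dimension depends only on $h(x)$. So $\mathcal{O}$ is an open subset of a tower of projective bundles, and it is irreducible.

Order the pin so that $a_2\leq b_2\leq c_2$. The last $a_2$ rows are then given by \eqref{eq_rule}. The conditions on the first $b_2+c_2$ rows are the conditions (P1) and (P2) of \cite[Section 3.2]{W}.
\end{proof}

The states \eqref{eq_net} lie in $\mathcal{O}$. In particular, $\mathcal{P}_{3,n}$ is irreducible, and it is birational to the space of twisted initial data of \cite{W} modulo projective transformations.

\begin{proof}[Proof of Theorem \ref{thm_cl}]
Take $\mu=d+1$. The hypothesis implies \eqref{eq_R}. By Proposition \ref{pro_bir}, the image of $\kappa$ is dense in an irreducible component of $\X_\mu$. At a generic point of this component $K(1,1)$ has corank exactly $\mu$, and its kernel gives the closed state \eqref{eq_net}. We thus obtain an irreducible component $\mathcal{C}_{d,n}$ of the space of closed states, birational to $\mathcal{S}_\mu$. Its dimension is given by \eqref{eq_dimS}.

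By \eqref{eq_shift} this component is invariant, and the ratios of the coefficients of $P$ are first integrals. Their generic level set is birational to a union of copies of $\Pic^{g_\mu}(\Sigma)$, one for each labelling. The map $T_Q$ acts on these copies by translations.

For $d=3$, the closed states in $\mathcal{O}$ form an irreducible open set that meets $\mathcal{C}_{3,n}$. So this set is dense in $\mathcal{C}_{3,n}$.
\end{proof}

\begin{example}\label{ex_0}
For $Q_0$ we have $s=3$, $k=(-1,2,-1)$, $D=4$ and $\rho=2+\gcd(2,n)$. The states are pairs of $n$-gons in $\P^3$. Rows $1,2,3$ of $\Delta$ have length $n$, so \eqref{eq_R} holds with $\mu=4$ for $n\geq7$. This is all that the proof of Theorem \ref{thm_cl} requires. The resulting numbers are as follows.
\begin{center}
\begin{tabular}{l|c|c|c}
\hline
 & phase space & integrals & invariant tori\\
\hline
twisted, $n$ odd & $6n$ & $3n+2$ & $3n-2$\\
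twisted, $n$ even & $6n$ & $3n+3$ & $3n-3$\\
closed, $n\geq7$ odd & $6n-15$ & $3n-7$ & $3n-8$\\
closed, $n\geq8$ even & $6n-15$ & $3n-6$ & $3n-9$\\
\hline
\end{tabular}
\end{center}
\end{example}

\begin{example}
The pin $\{(-1,1),(1,2),(3,2)\}$, also drawn in \cite{W}, has $s=5$ and $D=12$. Its nets span at most $\P^{11}$. In each dimension $3\leq d\leq11$ the map is Liouville integrable on a space of dimension $10n$, with invariant tori of dimension
\[
5n+1-\gcd(4,2n)-\gcd(5,n)-\gcd(3,n).
\]
\end{example}

\subsection{Refactorization}
Let $K\in\X$ be generic. Fix a monotone path $(\gamma_q)_{q\in\Z}$ with $\gamma_{q+N}=\gamma_q+\ell$, where $N=|\ell_1|+|\ell_2|+|\ell_3|$. Put $\Phi_x=(\psi_{x+\gamma_q})_{q\in\Z}$.

A step $\gamma_{q+1}-\gamma_q$ that is not parallel to $e_i$ spans a face together with $e_i$. This face relates the entries $q,q+1$ of $\Phi_{x+e_i}$ to the entries $q,q+1$ of $\Phi_x$. A step $e_i$ gives $(\Phi_{x+e_i})_q=(\Phi_x)_{q+1}$, and a step $-e_i$ gives $(\Phi_{x+e_i})_{q+1}=(\Phi_x)_q$. Altogether,
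\[
\D^+_{x,i}\Phi_{x+e_i}=\D^-_{x,i}\Phi_x ,
\]
where $\D^\pm_{x,i}$ are $N$-periodic difference operators supported in $\{0,1\}$.

Only one of the steps $\pm e_i$ occurs on the path, so each of these operators has a nowhere vanishing coefficient. On sequences with multiplier $z$ it therefore acts by an $N\times N$ matrix that is invertible over $\C(z)$. Put
\[
U_{x,i}=(\D^+_{x,i})^{-1}\D^-_{x,i}.
\]
For a lattice path from $x$ to $y$, let $U_{x\to y}$ be the ordered product of the factors $U^{\pm1}$ along it. Define $\mathcal{L}_x=U_{x\to x+k}$. Along a monotone path this product has $D$ factors.

\begin{proof}[Proof of Theorem \ref{thm_ref}]
The function $z$ has degree $N$ on $\Sigma$. Let $p_1,\dots,p_N$ be a generic fibre. By Lemma \ref{lem_BA}(ii), the sequences $\Phi_x(p_j)$ form a basis of the sequences with this multiplier. The operator $U_{x\to y}$ sends them to $\Phi_y(p_j)$, so it does not depend on the path. In particular,
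\[
\mathcal{L}_x\Phi_x=w\Phi_x,\qquad \mathcal{L}_{x+t}=U_{x\to x+t}\,\mathcal{L}_x\,U_{x\to x+t}^{-1}.
\]
The first identity shows that $\det(\mathcal{L}_x(z)-w)=0$ is the spectral curve. The second is the Lax form of $T_Q$.

If $k_i\neq0$, choose a monotone path from $x$ to $x+k$ with first step $e=\mathrm{sgn}(k_i)e_i$. Then $\mathcal{L}_x=RU$ with $U=U_{x\to x+e}$, and periodicity gives $\mathcal{L}_{x+e}=UR$. If all $k_i$ are nonzero, the shift by $t$ is a composition of such steps and their inverses.
\end{proof}

For $Q_0$ we may take $t=e_2$ and $\ell=n(e_2-e_1)$. Then $N=2n$, the factor $U_{0,2}$ is the operator $\D_3$ of \cite{W}, and $T_{Q_0}$ is a single refactorization.

\section{Discussion}\label{sec_dis}
We have shown that the $Q$-maps are completely integrable on twisted polygons and algebraically integrable on closed ones. Several questions remain.

Theorem \ref{thm_cl} makes no claim about a Poisson structure. Does $\mathcal{C}_{d,n}$ carry an invariant bracket for which the Jacobians are Lagrangian?

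For $d\geq4$ we have not decided whether there are other components of closed nets. By the proof of Proposition \ref{pro_bir}, any such component avoids the generic points of $\mathcal{C}_{d,n}$. Closed nets with small $n$ are also not covered.

Finally, the reduction to $B$-nets in \cite{W} is a proper subvariety of our phase space, and our results do not provide a Poisson structure on it.

\end{document}
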